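\documentclass{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of the exactness of optimal milestoning]{A Short Proof of the Exactness of Optimal Milestoning\\ (via a Stationary Flux Balance)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milestoning replaces the trajectory of a diffusion by the record of its passages through finitely many hypersurfaces. Lin, Lu and Vanden-Eijnden proved that when these are level sets of the backward committor function, the mean first passage times (MFPTs) between them solve a finite linear system exactly, with or without detailed balance. We give a short proof of their theorem. One stationary expectation is evaluated in two ways, by cutting the trajectory at its changes of milestone and by running it backward in time. Comparing the answers gives the hitting distributions and the transition probabilities together, and the linear system follows from one application of the Markov property. Unbounded milestones need no special treatment, and the unique ergodicity hypothesis of the original statement is removed.
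\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The transitions that govern the long-time behavior of a molecular system are often too rare to be sampled by following one trajectory. A common remedy is to simulate many short pieces of trajectory and assemble the kinetics from their statistics. The assembly discards information at each junction, so one needs to know which quantities survive it.

In milestoning \cite{FE04}, the pieces run between hypersurfaces called milestones. One keeps only the mean duration of a piece and the probabilities of its possible destinations, and computes mean first passage times (MFPTs) from a linear system. This is in general an approximation, because the future of the process depends on where it hits a milestone. Exact milestoning \cite{BRE15,ABRE16} removes the error by retaining the hitting points. Optimal milestoning, proposed in \cite{VEVCE08}, removes it by taking isocommittor surfaces as milestones.

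The mathematical theory of the second approach, for elliptic diffusions that need not be reversible, is due to Lin, Lu and Vanden-Eijnden \cite{LLVE18}. They show that explicit distributions on the backward isocommittor surfaces form an invariant family (their Theorem~4.2), and deduce that the MFPTs are exact (their Theorem~5.2). We know of no other proof in this generality. The first step solves a Dirichlet problem around each milestone and verifies the claimed formula by repeated integrations by parts, after a separate lemma on the normalizing constants. The second proves by induction that the index chain is Markov, expands the passage time in a series, and shows by another iteration that invariant families restrict to subfamilies.

Our purpose is to prove both theorems more simply. Let $X$ be the stationary process, $\Lg$ its generator, and $\varXi(t)$ the index of the last milestone it has hit. For a compactly supported test function $\phi$, consider
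\begin{equation}\label{eq:idea}
\EE\bigl[\Lg\phi(X(0));\ \varXi(0)=i\bigr].
\end{equation}
Read forward in time, this is the flux out of the state $i$ minus the flux into it, both tested against $\phi$. Read backward in time, it is the integral of $\Lg\phi$ against a tent function of the committor, and it reduces to three surface integrals, one for each corner of the tent. The two fluxes live on different milestones, so the comparison determines each of them. No Dirichlet problem is solved, and no property of the index chain is needed. The compact support of $\phi$ also settles a point not discussed in \cite{LLVE18}: the milestones and the regions between them can be unbounded, and in our argument no boundary terms at infinity arise.

The ingredients are not new. The forward reading is the inversion formula of Palm calculus \cite{BB03}, a relative of Khasminskii's cycle formula \cite{K60} and of the Hill relation \cite{ABRE16,BGL23}. The backward reading is the basic principle of transition path theory \cite{EVE06}, used for milestones in \cite{SNLSVE11,BS19}. For two bounded sets, the entrance distribution and the MFPT formula recovered below were established by Lu and Nolen \cite[Propositions~1.5 and~1.8]{LN15}, and the MFPT formula was applied to pairs of isocommittor surfaces in \cite{LVE14}. Green's identity for $\Lg$ and its time reversal also underlies \cite[Appendix~A]{LLVE18}, and our last step is the conditioning argument sketched in Section~3 of that paper. What we contribute is the use of \eqref{eq:idea} to read off the whole invariant family at once. None of the results just listed is assumed.

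Sec.~\ref{sec:setup} fixes the setting and describes the results. Sec.~\ref{sec:flux} gives the forward evaluation of \eqref{eq:idea}. Sec.~\ref{sec:ifd} gives the backward one and compares the two. The MFPTs are treated in Sec.~\ref{sec:mfpt}, and Sec.~\ref{sec:conclusion} comments on the scope of the argument. The one calculus computation is in the appendix.

\section{Set-up and main results}
\label{sec:setup}

\subsection{Set-up}

The setting is that of \cite{LLVE18}. Let $X$ be a positive recurrent diffusion on $\RR^d$ with uniformly elliptic generator
\[
\Lg f=\nabla\cdot(a\nabla f)+b\cdot\nabla f,\qquad a=a^T,
\]
and unique invariant probability density $\rho>0$. As is implicit in \cite{LLVE18}, the coefficients are regular enough for the equations below to hold classically. Smooth coefficients suffice, and no growth condition is imposed. We write $\PP_x$ and $\PP_\nu$ for the laws of $X$ started from a point $x$ and from a distribution $\nu$, and $\nu(\phi)=\int\phi\,\dd\nu$. The current $J=\rho b-a\nabla\rho$ is divergence free, and
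\begin{equation}\label{eq:generators}
\rho\Lg f=\nabla\cdot(\rho a\nabla f)+J\cdot\nabla f,\qquad
\rho\Lg^\dag f=\nabla\cdot(\rho a\nabla f)-J\cdot\nabla f,
\end{equation}
where the second identity defines $\Lg^\dag$.

Besides It\^o's formula and the strong Markov property, we use two standard facts about the stationary version $\{X(t):t\in\RR\}$ of the process.
\begin{itemize}
\item[(R)] The reversed process $\{X(-t):t\ge0\}$ is a diffusion with generator $\Lg^\dag$. See \cite{HP86}, and \cite[Sec.~3.3]{DCP23} for locally Lipschitz coefficients.
\item[(E)] The stationary process is ergodic, because its invariant distribution is unique. Hence time averages of integrable observables converge almost surely to their means. So does the number of points per unit time of any point process of finite intensity that is built from the path in a shift-covariant way \cite[Sec.~12.2]{DVJ08}.
\end{itemize}

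\begin{definition}[Optimal milestones]\label{def:milestones}
Let $A$ and $B$ be disjoint compact sets, each the closure of a nonempty open set. The \emph{backward committor function} $q^-:\RR^d\to[0,1]$ is the continuous function with
\[
\Lg^\dag q^-=0\ \text{ in }\RR^d\setminus(A\cup B),\qquad q^-|_A=1,\qquad q^-|_B=0.
\]
Given $N\ge1$ and $1\ge z_0>\dots>z_N\ge0$, the \emph{milestones} are the hypersurfaces
\[
M_i=\{x\notin(A\cup B)^\circ: q^-(x)=z_i\},\qquad i\in I=\{0,\dots,N\}.
\]
We assume that $|\nabla q^-|>0$ on $M=\bigcup_iM_i$, and that the measures
\begin{equation}\label{eq:mi}
m_i(\dd x)=\rho\,\frac{\langle a\nabla q^-,\nabla q^-\rangle}{|\nabla q^-|}\,\dd\sigma_{M_i}(x)
\end{equation}
have finite masses $Z_i$, where $\sigma_{M_i}$ is surface measure. We set $\mu_i=m_i/Z_i$.
\end{definition}

The endpoint values are allowed. If $z_0=1$, then $M_0=\partial A$, since a maximum of $q^-$ outside $A$ would be a critical point, and $\nabla q^-$ on $M_0$ is taken from outside $A$. The case $z_N=0$ is symmetric.

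\begin{definition}[Index process and first hitting chain]
Let $\varXi(t)$ be the index of the last milestone visited by $X$ up to time $t$. Let $\tau_0$ be the first time $t\ge0$ with $X(t)\in M$, and let $\tau_1<\tau_2<\cdots$ be the subsequent jump times of $\varXi$. Put $\xi_n=\varXi(\tau_n)$ and $\alpha_n=\tau_n-\tau_{n-1}$. For $x\in M$ and a measure $\nu$ on $M$, put
\[
\Pk\phi(x)=\EE_x\,\phi(X(\tau_1)),\qquad (\Pk^*\nu)(\phi)=\nu(\Pk\phi).
\]
\end{definition}

\subsection{Main results}

Write $k\sim i$ if $k\in I$ and $|k-i|=1$, and define
\begin{equation}\label{eq:qij}
c_i=\sum_{k\sim i}\frac1{|z_i-z_k|},\qquad
q_{i,k}=\begin{cases}\dfrac{1}{c_i\,|z_i-z_k|}&\text{if }k\sim i,\\[2mm] 0&\text{otherwise.}\end{cases}
\end{equation}
This is the stochastic matrix of \cite{LLVE18}: one has $q_{0,1}=q_{N,N-1}=1$, and for $0<i<N$,
\[
q_{i,i-1}=\frac{z_i-z_{i+1}}{z_{i-1}-z_{i+1}},\qquad
q_{i,i+1}=\frac{z_{i-1}-z_i}{z_{i-1}-z_{i+1}}.
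\]
The mean lag at $M_i$ is $t_i=\EE_{\mu_i}[\alpha_1]$.

The MFPT from $M_i$ to $M_j$, $i\ne j$, is defined empirically. Keep only these two milestones, mark the resulting sequences by the superscript $(i,j)$, and set
\begin{equation}\label{eq:mfpt}
T_{i,j}=\lim_{n\to\infty}
\frac{\sum_{p=1}^n\alpha_p^{(i,j)}\,\delta_{i,\xi^{(i,j)}_{p-1}}}
{\sum_{p=1}^n\delta_{i,\xi^{(i,j)}_{p-1}}},\qquad T_{j,j}=0.
\end{equation}

Theorem~\ref{thm:ifd} below states that $\Pk^*\mu_i=\sum_kq_{i,k}\mu_k$, so that the $\mu_i$ form an invariant family. The main result, Theorem~\ref{thm:main}, states that the limits \eqref{eq:mfpt} exist and are the unique solution of
\begin{equation}\label{eq:poisson}
T_{i,j}=t_i+\sum_{k\in I}q_{i,k}T_{k,j}\quad(i\ne j),\qquad T_{j,j}=0.
\end{equation}
These are Theorems~4.2 and~5.2 of \cite{LLVE18}, without the assumption made there that the two-milestone hitting chains are uniquely ergodic.

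\section{Warm-up: the stationary flux into a milestone}
\label{sec:flux}

From now on, $\PP$ and $\EE$ without subscript refer to the stationary process on $\RR$. By (E), its path visits $A^\circ$ and $B^\circ$ at arbitrarily early and arbitrarily late times, and each passage between them crosses every milestone. So $\varXi(t)$ is defined for all $t\in\RR$, and it takes every value at arbitrarily early and late times. Its jumps do not accumulate, because the continuous function $q^-(X(t))$ changes by at least $\min_{k\ne l}|z_k-z_l|$ between any two of them.

Let $S_i$ be the set of times at which $\varXi$ jumps to $i$. The \emph{flux into $M_i$} is the measure on $M_i$ given by
\[
F_i(E)=\EE\,\#\{s\in S_i\cap(0,1]:X(s)\in E\}.
\]
We do not assume that it is finite.

\begin{lemma}\label{lem:forward}
For every measurable $f\ge0$,
\begin{equation}\label{eq:cycle}
\EE\bigl[f(X(0));\ \varXi(0)=i\bigr]=\int F_i(\dd x)\,\EE_x\int_0^{\tau_1}f(X(t))\,\dd t.
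\end{equation}
Consequently, for every $\phi\in C_c^2(\RR^d)$,
\begin{equation}\label{eq:forward}
\EE\bigl[\Lg\phi(X(0));\ \varXi(0)=i\bigr]=\int(\Pk\phi-\phi)\,\dd F_i .
\end{equation}
\end{lemma}

\begin{proof}
For $s\in S_i$, let $s'$ be the next jump time of $\varXi$. For integers $k,l$, put
\[
w_{k,l}=\EE\sum_{s\in S_i\cap(k,k+1]}\ \int_{[s,s')\cap(l,l+1]}f(X(t))\,\dd t.
\]
By stationarity $w_{k,l}$ depends only on $l-k$, so $\sum_kw_{k,0}=\sum_lw_{0,l}$. The intervals $[s,s')$ partition $\{t:\varXi(t)=i\}$, so the first sum is the left side of \eqref{eq:cycle}. The second sum is the right side, by the strong Markov property at the successive jump times after $0$.

Taking $f=1$ shows that $\EE_x\tau_1<\infty$ for $F_i$-almost every $x$. For such $x$, Dynkin's formula gives $\EE_x\int_0^{\tau_1}\Lg\phi(X(t))\,\dd t=\Pk\phi(x)-\phi(x)$. Now apply \eqref{eq:cycle} to the positive and negative parts of the bounded function $\Lg\phi$, and subtract.
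\end{proof}

\section{Invariant family of distributions}
\label{sec:ifd}

Let $g_i:\RR\to[0,1]$ be the continuous tent function with $g_i(z_k)=\delta_{i,k}$ that is affine between consecutive levels and constant on $(-\infty,z_N]$ and on $[z_0,\infty)$. Set
\[
h_i=g_i\circ q^-.
\]

\begin{theorem}\label{thm:ifd}
The masses $Z_i$ have a common value $Z$, and for each $i\in I$,
\begin{equation}\label{eq:ifd}
\Pk^*\mu_i=\sum_{k\in I}q_{i,k}\,\mu_k.
\end{equation}
Moreover,
\begin{equation}\label{eq:ti}
F_i=c_iZ\mu_i,\qquad
t_i=\frac{\PP[\varXi(0)=i]}{F_i(M_i)}=\frac1{c_iZ}\int_{\RR^d}\rho h_i\,\dd x<\infty.
\end{equation}
\end{theorem}

The proof needs two lemmas, which together evaluate \eqref{eq:idea} backward in time. Both rest on the following observation. The complement of $M$ consists of the slabs $\{z_{k+1}<q^-<z_k\}$, where $h_i$ is an affine function of $q^-$, and of two end regions containing $A^\circ$ and $B^\circ$, where $h_i$ is constant. Hence
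\begin{equation}\label{eq:harmonic}
\Lg^\dag h_i=0\ \text{ in }\RR^d\setminus M,\qquad h_i=\delta_{i,k}\ \text{ on }M_k.
\end{equation}

\begin{lemma}\label{lem:ruin}
Almost surely, $\PP[\varXi(0)=i\mid X(0)]=h_i(X(0))$.
\end{lemma}

\begin{proof}
The reversed path $X(-t)$ hits $M$ in finite time, and $\varXi(0)$ is the index of the milestone it hits first. By (R) and \eqref{eq:harmonic}, the process $h_i(X(-t))$ stopped at that time is a bounded martingale. Its terminal value is $\delta_{i,\varXi(0)}$.
\end{proof}

\begin{lemma}\label{lem:green}
For every $\phi\in C_c^2(\RR^d)$,
\begin{equation}\label{eq:green}
\int_{\RR^d}\rho h_i\,\Lg\phi\,\dd x=\sum_{k\sim i}\frac{m_k(\phi)}{|z_i-z_k|}-c_i\,m_i(\phi).
\end{equation}
\end{lemma}

This is Green's identity: only the corners of $g_i$ contribute, and the coefficients are the jumps of its slope. The computation is in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:ifd}]
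By Lemma~\ref{lem:ruin}, the left sides of \eqref{eq:forward} and \eqref{eq:green} are equal. We obtain the flux balance
\begin{equation}\label{eq:balance}
\int(\Pk\phi-\phi)\,\dd F_i=\sum_{k\sim i}\frac{m_k(\phi)}{|z_i-z_k|}-c_i\,m_i(\phi),
\qquad\phi\in C_c^2(\RR^d).
\end{equation}
First take $\phi\ge0$ supported away from the closed set $\bigcup_{k\ne i}M_k$. Then $\Pk\phi=0$ on $M_i$, and \eqref{eq:balance} reads $F_i(\phi)=c_im_i(\phi)$. Such functions determine a measure on $M_i$, so $F_i=c_im_i$. In particular $F_i$ is finite. Cancelling these two terms in \eqref{eq:balance} for general $\phi$, and dividing by $c_i$, gives
\begin{equation}\label{eq:unnormalized}
\Pk^*m_i=\sum_{k\in I}q_{i,k}\,m_k.
\end{equation}
Taking total masses yields $Z_i=\sum_kq_{i,k}Z_k$. So if $Z_i$ is maximal, its neighbors are too, and all the $Z_i$ are equal. Dividing \eqref{eq:unnormalized} by their common value proves \eqref{eq:ifd}. The formula for $t_i$ follows from \eqref{eq:cycle} with $f=1$ and from Lemma~\ref{lem:ruin}.
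\end{proof}

\section{Exact calculation of mean first passage times}
\label{sec:mfpt}

Let $H_j=\inf\{t\ge0:X(t)\in M_j\}$. Any two of the milestones again satisfy Definition~\ref{def:milestones}, and by \eqref{eq:mi} they carry the same measures as before. Theorem~\ref{thm:ifd} therefore applies to the pair directly, and it identifies the limit \eqref{eq:mfpt}.

\begin{proposition}\label{prop:mfpt}
Let $i\ne j$. For every initial distribution of $X$, the limit \eqref{eq:mfpt} exists almost surely and
\begin{equation}\label{eq:Tij}
T_{i,j}=\EE_{\mu_i}[H_j]=\frac{|z_i-z_j|}{Z}\int_{\RR^d}\rho\,
\min\Bigl\{1,\Bigl(\frac{q^--z_j}{z_i-z_j}\Bigr)_{\!+}\Bigr\}\,\dd x<\infty.
\end{equation}
\end{proposition}

\begin{proof}
In this proof all objects refer to the family $\{M_i,M_j\}$. For this family $t_i=\EE_{\mu_i}[H_j]$, and \eqref{eq:ti} is the second equality in \eqref{eq:Tij}.

Along the stationary path, the numerator in \eqref{eq:mfpt} differs from $\int_0^{\tau_n}\delta_{i,\varXi(t)}\,\dd t$ by at most $\tau_0$, and the denominator differs from $\#(S_i\cap(0,\tau_n])$ by at most $1$. Divide both by $\tau_n\to\infty$. By (E), the ratio tends to $\PP[\varXi(0)=i]/F_i(M_i)$, which equals $t_i$ by \eqref{eq:ti}.

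Since $\rho>0$, the event that $\varXi$ jumps infinitely often and the ratio tends to $t_i$ has $\PP_y$-probability one for Lebesgue-almost every $y$. This event is unchanged when the path is replaced by $X(1+\cdot)$. By ellipticity, $X(1)$ has a density under every initial distribution, so the event always has probability one.
\end{proof}

\begin{theorem}\label{thm:main}
For the milestones of Definition~\ref{def:milestones}, the mean first passage times $(T_{i,j})_{i,j\in I}$ are the unique solution of \eqref{eq:poisson}, where $q_{i,k}=\PP_{\mu_i}[\xi_1=k]$ is given by \eqref{eq:qij} and
\[
t_i=\EE_{\mu_i}[\alpha_1]=\sum_{k\sim i}q_{i,k}\,\EE_{\mu_i}[\alpha_1\mid\xi_1=k].
\]
\end{theorem}

\begin{proof}
Fix $j$. By Proposition~\ref{prop:mfpt}, $T_{k,j}=\EE_{\mu_k}[H_j]<\infty$ for $k\ne j$, and this also holds for $k=j$, where both sides vanish. Start $X$ from $\mu_i$ with $i\ne j$. Then $\alpha_1=\tau_1\le H_j$, and $X(\tau_1)$ has law $\sum_kq_{i,k}\mu_k$ by \eqref{eq:ifd}. This gives $\PP_{\mu_i}[\xi_1=k]=q_{i,k}$, and hence the second expression for $t_i$. The strong Markov property at $\tau_1$ gives
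\[
T_{i,j}=\EE_{\mu_i}[\tau_1]+\EE_{\mu_i}\bigl[\EE_{X(\tau_1)}[H_j]\bigr]
=t_i+\sum_{k\in I}q_{i,k}T_{k,j}.
\]

The difference $y$ of two solutions satisfies $y_j=0$ and $y_i=\sum_kq_{i,k}y_k$ for $i\ne j$. A maximum of $y$ at $i\ne j$ spreads to the neighbors of $i$, and so reaches $j$. Thus $y\le0$. The same applies to $-y$, so $y=0$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The proof shows where the choice of milestones enters. Lemma~\ref{lem:forward} does not use the equation for $q^-$. That equation makes the probability of having come from $M_i$ a piecewise affine function of $q^-$. The normal derivatives of this probability on the two sides of a milestone are then multiples of the same function, so the process arrives with the same distribution from either side, whichever other milestones are kept. The backward committor appears, and not the forward one, because $\varXi$ records the past.

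We note two limits of scope. The overview in \cite[Sec.~2.2]{LLVE18} describes the result as an equivalence, but the theorems of that paper assert only that isocommittor surfaces are sufficient for exactness, and so do ours. Also, as in that paper, the generator is elliptic, so inertial Langevin dynamics is not covered.

\appendix

\section{Proof of Lemma~\ref{lem:green}}

\begin{proof}
On $\RR^d\setminus M$, consider the vector field
\[
V=h_i\,(\rho a\nabla\phi+\phi J)-\phi\,\rho a\nabla h_i.
\]
It has bounded support and extends continuously to each side of each milestone. By \eqref{eq:generators}, $\nabla\cdot J=0$, the symmetry of $a$, and \eqref{eq:harmonic},
\[
\nabla\cdot V=\rho\,(h_i\Lg\phi-\phi\Lg^\dag h_i)=\rho h_i\Lg\phi .
\]
Apply the divergence theorem in each slab and in the two end regions, and add the results. The first term of $V$ is continuous across $M$, so its contributions cancel. For the second term, let $n=\nabla q^-/|\nabla q^-|$. The outward normal on $M_k$ is $-n$ for the region on the side of $A$, where $\nabla h_i=g_i'(z_k+)\nabla q^-$. It is $n$ for the region on the side of $B$, where $\nabla h_i=g_i'(z_k-)\nabla q^-$. This includes the cases $z_0=1$ and $z_N=0$, since $h_i$ is constant in the end regions and $g_i'(z_0+)=g_i'(z_N-)=0$. As $m_k=\rho\langle a\nabla q^-,n\rangle\,\sigma_{M_k}$, we get
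\[
\int_{\RR^d}\rho h_i\Lg\phi\,\dd x=\sum_{k\in I}\bigl(g_i'(z_k+)-g_i'(z_k-)\bigr)\,m_k(\phi).
\]
The slope of $g_i$ jumps by $1/|z_i-z_k|$ at $z_k$ for $k\sim i$, by $-c_i$ at $z_i$, and nowhere else. This is \eqref{eq:green}.
\end{proof}

\end{document}
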